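# Instability of All Small-Amplitude Steady Patterns in Long-Wavelength Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady solutions, on the whole plane, of Knobloch's equation for long-wavelength convection when its quadratic resonance coefficient is non-zero. We prove that on either side of onset every sufficiently small non-trivial pattern is unstable. No periodicity, symmetry, decay or variational structure is assumed, and the smallness threshold is the same for all patterns. The growth rate is at least $(1-o(1))|\lambda|$, where $\lambda$ is the distance from onset. It is also at least a constant times $m^{4/3}$, where $m$ is the root-mean-square amplitude. Both the constant $1$ and the exponent $4/3$ are optimal.

## 1. Introduction

When an isotropic fluid layer is driven through threshold, a circle of wavevectors loses stability and many steady patterns of small amplitude appear. The usual way to choose between them is to impose periodicity on a lattice, so that only finitely many modes are critical. On a hexagonal lattice the bifurcation equations contain a quadratic term, which generically destabilises the symmetric primary branches [4]. On a square lattice there is no such term, and stable branches are common.

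Dionne, Silber and Skeldon [3] widened the class of perturbations by varying the lattice. Skeldon and Silber [2] applied this theory to Knobloch's equation [1],

$$f_t=\alpha f-\mu\nabla^2f-\nabla^4f+\kappa\nabla\cdot(|\nabla f|^2\nabla f)+\beta\nabla\cdot(\nabla^2f\,\nabla f)-\gamma\nabla\cdot(f\nabla f)+\delta\nabla^2|\nabla f|^2. \tag{1}$$

From the cubic coefficients they concluded that rolls and squares can be stable at onset only if the quadratic coefficient $\epsilon$ is close to zero. They also found that, for $\epsilon\ne0$, rhombs and superlattice patterns can be stable in suitable periodic boxes.

Lattice methods hold in a neighbourhood of onset that depends on the lattice. They do not reach quasipatterns, studied formally in [5], localised spots [6], or patterns with defects. The rigorous results known to us concern particular solutions or families of related equations. Examples are rolls [7], squares and hexagons in thin films [8], and individual periodic or localised states treated with computer assistance [9,10].

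In this paper we treat all bounded patterns at once. For $\epsilon\neq0$ we show that every small non-trivial pattern has growth rate

$$\Lambda\ \ge\ \max\{(1-o(1))|\lambda|,\ c\,m^{4/3}\},$$

unless $\lambda$ and $m$ both vanish, and that neither term can be improved.

The proof has two parts. First, wherever a pattern admits no rapidly growing local disturbance, it must be weak and its linearisation must be nearly self-adjoint. The principle that absence of bound states forces a potential to be small is familiar for Schrödinger operators [11], and restriction estimates were applied to operators that degenerate on a sphere in [12]. Second, local growth must be converted into unstable spectrum. This is not automatic, because (1) is not variational and the spectrum may be continuous. We use perturbation determinants, in the spirit of Matsaev's theorem on Volterra operators [13] and of the eigenvalue counting in [14].

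Section 2 fixes notation and section 3 contains the local estimates. The theorems are stated at the start of section 4. The lower bounds are proved in sections 4.1–4.3 and their optimality in section 4.4. Section 4.5 treats Marangoni convection, and section 5 summarises.

## 2. Preliminaries

Let $\alpha<0$, and rescale space and time so that $\alpha=-1$. The critical wavenumber is then $1$. Put

$$\lambda=\mu-2,\qquad \epsilon=\beta+\gamma-\delta,\qquad D=1+\nabla^2 .$$

We fix $\beta,\gamma,\delta,\kappa$ with $\epsilon\ne0$. Constants $C$, and those implied by $\lesssim$, depend only on these coefficients unless stated otherwise. We write $\|\cdot\|$ for the $L^2(\mathbb R^2)$ norm, $\|\cdot\|_{\rm tr}$ for the trace norm, and $B_\rho$ for the disc $B(0,\rho)$.

A *pattern* is a real steady solution $u$ of (1) on $\mathbb R^2$ that is bounded together with its derivatives. Its amplitudes are

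$$a=\sup|u|,\qquad m^2=\limsup_{\rho\to\infty}\frac1{\pi\rho^2}\int_{B_\rho}u^2 .$$

Throughout, $a$ and $|\lambda|$ are small. Each nonlinear term in (1) contains at most four derivatives in total. The Schauder estimate for $1+\nabla^4$ and interpolation therefore give $\|u\|_{C^{4,1/2}}\le Ca+Ca\|u\|_{C^{4,1/2}}$, so that $\|u\|_{C^4}\lesssim a$.

The linearisation about $u$ is $L=-D^2-\lambda\nabla^2+V_2+V_3$, where

$$\int\psi V_2\phi=\int\Big[-\beta\nabla^2\phi\,\nabla u\cdot\nabla\psi-\beta\nabla^2u\,\nabla\phi\cdot\nabla\psi+(2\delta\nabla u\cdot\nabla\phi-\gamma u\phi)\nabla^2\psi\Big], \tag{2}$$

$$\int\psi V_3\phi=-\kappa\int\Big[|\nabla u|^2\nabla\phi\cdot\nabla\psi+2(\nabla u\cdot\nabla\phi)(\nabla u\cdot\nabla\psi)\Big].$$

The steady equation reads $(-D^2-\lambda\nabla^2+\frac12V_2+\frac13V_3)u=0$.

With domain $H^4$, the operator $L$ generates an analytic semigroup on $L^2$. Its growth rate is $\Lambda(L)=\sup\operatorname{Re}\operatorname{spec}L$. We write $L=\operatorname{Re}L+iK$ with $\operatorname{Re}L=\frac12(L+L^*)$. Then $K$ is symmetric, of order three, and has coefficients $O(a)$.

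The interior estimate $\int_{B(y,1/2)}|\nabla\phi|^2\lesssim\int_{B(y,1)}(|\phi|^2+|D\phi|^2)$, used in the forms above, gives

$$\operatorname{Re}L\le-\tfrac12D^2+\lambda+\lambda^2+C\|u\|_{C^2(B(x,2))}. \tag{3}$$

The last term is regarded as a potential depending on $x$.

For $R\ge1$ define

$$\|\phi\|_{R,\Omega}^2=\int_\Omega\big[|D\phi|^2+R^{-2}(|\phi|^2+|\nabla\phi|^2)\big].$$

We omit $\Omega$ when it is the plane. In that case $\|\phi\|_R^2$ is comparable with $\|D\phi\|^2+R^{-2}\|\phi\|^2$.

A *cut-off of scale $\ell$* is a smooth function with values in $[0,1]$ whose derivatives of order $j\le4$ are $O(\ell^{-j})$. If $\zeta$ has scale at least $R$, then $\|\zeta\phi\|_R\lesssim\|\phi\|_{R,\operatorname{supp}\zeta}$.

The Stein–Tomas theorem [15] implies that $\|\phi\|_{L^6}\lesssim h^{1/2}\|\phi\|$ when $\hat\phi$ is supported in $||k|-1|\le h\le\frac12$. By interpolation, $\|\phi\|_{L^4}\lesssim h^{3/8}\|\phi\|$ for such $\phi$. Summing over dyadic $h\ge1/R$, and using $H^2\subset W^{1,4}$ away from the circle, we obtain

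$$\|\phi\|_{W^{1,4}}\lesssim R^{5/8}\|\phi\|_R . \tag{4}$$

Finally, an open set is called *$t$-quiet* if $\operatorname{Re}\langle L\phi,\phi\rangle\le t\|\phi\|^2$ for every $\phi\in H^2$ with compact support in it.

## 3. Calculation of the Local Estimates

We first isolate the resonant three-wave term. Define $E_1$ and $E_2$ by

$$L=-D^2+\lambda+\epsilon u+E_1,\qquad -D^2-\lambda\nabla^2+\tfrac12V_2+\tfrac13V_3=-D^2+\lambda+\tfrac12\epsilon u+E_2 .$$

**Lemma 1.** Let $|\lambda|\le R^{-2}$ and $A\ge1$. Suppose that $\|u\|_{R,B(x,R)}\le AR^{-3/2}$ for all $x\in\Omega$, and let $\Omega'$ be the $R$-neighbourhood of $\Omega$. If one of $\phi,\psi$ is supported in $\Omega$, then

$$|\langle E_i\phi,\psi\rangle|\lesssim A^2R^{-1/4}\|\phi\|_{R,\Omega'}\|\psi\|_{R,\Omega'},\qquad i=1,2. \tag{5}$$

If $\omega$ is a cut-off of scale $\ell\ge R$ with compact support in $\Omega$, then $\phi=\omega u$ satisfies

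$$\|D\phi\|^2-\lambda\|\phi\|^2\le\operatorname{Re}\langle L\phi,\phi\rangle+C\ell^{-1}\|u\|_{H^1(\Omega)}\|u\|_{R,\Omega'}+CA^2R^{-1/4}\|u\|^2_{R,\Omega'}. \tag{6}$$

*Proof.* In (2), substitute $\nabla^2=D-1$ and use

$$2\int g_1\nabla g_2\cdot\nabla g_3=\int\big[g_1g_2g_3+g_2g_3Dg_1-g_1g_3Dg_2-g_1g_2Dg_3\big].$$

The terms without $D$ sum to $(\beta+\gamma-\delta)\int u\phi\psi$. Every other term has the form $\int(Dg_1)g_2g_3$ or $\int(Dg_1)\nabla g_2\cdot\nabla g_3$, where $(g_1,g_2,g_3)$ is a permutation of $(u,\phi,\psi)$. By (4), each is $O(R^{5/4}\prod\|g_j\|_R)$.

Similarly, the form of $V_3$ is $O(R^{5/2}\|u\|_R^2\|\phi\|_R\|\psi\|_R)$, and that of $\lambda D$ is $O(R^{-1}\|\phi\|_R\|\psi\|_R)$.

Apply these bounds after localising with a partition of unity of scale $R$ whose pieces have diameter at most $R/4$. The localised copies of $u$ have norm $O(AR^{-3/2})$. Summation by the Cauchy–Schwarz inequality gives (5).

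For (6), pair the steady equation with $\omega^2u$ and subtract twice the result from $\langle L\phi,\phi\rangle$. The terms $\epsilon\int\omega^2u^3$ cancel, leaving

$$\langle L\phi,\phi\rangle=2\langle Du,D(\omega^2u)\rangle-\|D\phi\|^2-\lambda\|\phi\|^2+\langle E_1\phi,\phi\rangle-2\langle E_2u,\omega^2u\rangle .$$

Commuting $D$ with $\omega$ shows that $\langle Du,D(\omega^2u)\rangle-\|D\phi\|^2$ is $O(\ell^{-1}\|u\|_{H^1(\Omega)}\|u\|_{R,\Omega})$. Now use (5). ∎

The cancellation in (6) is a local version of the homogeneity argument for quadratic terms in [4]. We next show that the hypothesis of Lemma 1 holds in every quiet region.

**Lemma 2.** There are constants $A$ and $R_0$ with the following property, for $a$ small. Suppose that $R\ge R_0$, that $|\lambda|\le R^{-2}$, and that $B(x_0,100R)$ is $R^{-2}$-quiet. Then

$$\|u\|_{R,B(x_0,R)}\le AR^{-3/2}. \tag{7}$$

Moreover, there is a real function $v$, equal to $u$ on $B(x_0,2R)$ and with $|v|\le a$, such that for all $\phi,\psi\in H^2$

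$$\Big|\int v\phi\bar\psi\Big|\lesssim\|\phi\|_R\|\psi\|_R . \tag{8}$$

*Proof.* Implied constants in this proof are independent of $A$. We choose $A$ first, and then $R_0$ so large that $A^4R_0^{-1/4}\le1$.

For $R\le2R_0$ both claims hold if $a$ is small. Assume that they hold at $R/2$ for every centre. Covering by smaller discs gives

$$\|u\|_{R,B(x_0,40R)}\lesssim AR^{-3/2},$$

so Lemma 1 applies on $B(x_0,10R)$. Let $\zeta$ be a cut-off of scale $R$, equal to $1$ on $B(x_0,2R)$ and supported in $B(x_0,4R)$. Put $v=\zeta^2u$, so that $\|Dv\|\lesssim AR^{-3/2}$.

*The multiplier bound.* Quietness, applied to $\zeta\phi$, and (5) show that

$$q(\phi)=C\|\phi\|_R^2-\epsilon\int v|\phi|^2$$

is a non-negative form. Split $\phi$ in Fourier space into a piece $\phi_0$ supported in $|k|\ge2$ and a fixed number of pieces $\phi_j$ whose supports have diameter at most $\frac12$.

We have $|\int v|\phi_0|^2|\lesssim a\|D\phi\|^2$. For $j\ge1$, the transform of $|\phi_j|^2$ is supported in $|k|\le\frac12$, where $D$ is invertible. Hence

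$$\Big|\int v|\phi_j|^2\Big|\lesssim\|Dv\|\,\|\phi_j\|_{L^4}^2\lesssim AR^{-1/4}\|\phi\|_R^2\le\|\phi\|_R^2 .$$

Since $\sqrt q$ is a seminorm, it follows that $q(\phi)\lesssim\|\phi\|_R^2$. As $\epsilon\neq0$, polarisation gives (8).

*The amplitude bound.* In (8) take $\phi=\tilde\zeta e^{ik\cdot x}$ and $\psi=\tilde\zeta e^{ik'\cdot x}$ with $|k|=|k'|=1$. Here $\tilde\zeta$ is a cut-off of scale $R$, equal to $1$ on $B(x_0,4R)$ and supported in $B(x_0,8R)$. Both test functions have norm $\|\cdot\|_R$ of order one. Thus $|\hat v|\lesssim1$ on the disc of radius $2$.

Splitting Fourier space at distance $h=A^{2/3}/R$ from the unit circle gives

$$\|v\|^2\lesssim h+h^{-2}\|Dv\|^2\lesssim A^{2/3}R^{-1}.$$

The same bound holds for $\|\nabla v\|^2\lesssim\|v\|^2+\|Dv\|^2$.

Now apply (6) with $\Omega=B(x_0,2R)$, $\ell=R$ and $\omega=1$ on $B(x_0,R)$. Using quietness once more, we find

$$\|u\|^2_{R,B(x_0,R)}\lesssim\big(A^{2/3}+A^{4/3}+A^4R^{-1/4}\big)R^{-3}\lesssim A^{4/3}R^{-3}.$$

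For $A$ large this implies (7). ∎

From now on $A$ is fixed and absorbed into the constants.

**Lemma 3.** Let $R$ be large and $|\lambda|\le R^{-2}$. Suppose that $B(x,100R)$ is $R^{-2}$-quiet for every $x\in\operatorname{supp}\phi$. Then

$$|\langle K\phi,\phi\rangle|\lesssim R^{-1/4}\big(CR^{-2}\|\phi\|^2-\operatorname{Re}\langle L\phi,\phi\rangle\big).$$

*Proof.* By (5) and (7), the left side is $O(R^{-1/4}\|\phi\|_R^2)$. It therefore suffices to prove

$$\operatorname{Re}\langle L\phi,\phi\rangle\le-\tfrac12\|D\phi\|^2+CR^{-2}\|\phi\|^2. \tag{9}$$

Let $v$ satisfy (8), and write $\mathcal V(\phi,\psi)=\int v\phi\bar\psi$. For any $\phi\in H^2$, let $\phi^h$ be the part of $\phi$ with $||k|-1|>h$. Then $\|\phi^h\|_{H^1}\lesssim h^{-1}\|D\phi\|$.

For $1/R\le h\le1/10$, the ring $||k|-1|\le2h$ is covered by $O(hR)$ translates of the ring $||k|-1|\le1/R$. One can use the vectors $b=(j/R,0)$ and $b=(0,j/R)$ with $|j|\lesssim hR$. Hence $\phi^h-\phi^{2h}$ is an orthogonal sum $\sum_be^{ib\cdot x}\psi_b$, with each $\hat\psi_b$ supported in the thin ring. It follows that

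$$\sum_b\|\psi_b\|_R\lesssim R^{-1}(hR)^{1/2}\|\phi^h\|\lesssim(hR)^{-1/2}\|D\phi\|.$$

Since $|b|\lesssim h$, we also have $\|e^{-ib\cdot x}(\phi^h+\phi^{2h})\|_R\lesssim\|D\phi\|$. By (8),

$$|\mathcal V(\phi^h,\phi^h)-\mathcal V(\phi^{2h},\phi^{2h})|\le|\mathcal V(\phi^h-\phi^{2h},\phi^h+\phi^{2h})|\lesssim(hR)^{-1/2}\|D\phi\|^2 .$$

Sum this over dyadic $h$ from $h_0=N/R$ up to order one, where $1\le N\le R/20$. The final term is $O(a\|D\phi\|^2)$. Also $\|\phi-\phi^{h_0}\|_R\lesssim NR^{-1}\|\phi\|$. Altogether,

$$|\mathcal V(\phi,\phi)|\lesssim(N^{-1/2}+a)\|\phi\|_R^2+NR^{-1}\|\phi\|\,\|\phi\|_R .$$

For $\phi$ as in the lemma, a partition $\sum\zeta_j^2=1$ of scale $R$ and Lemma 2 give the same bound for $\int u|\phi|^2$. Fix $N$ large and use (5) to obtain (9). ∎

## 4. Stability Results

**Theorem 1.** Let $\epsilon\ne0$. There is $c>0$, and for each $\theta\in(0,1)$ there is $a_0>0$, such that the following holds. If $u\not\equiv0$ is a pattern with $a\le a_0$ and $|\lambda|\le a_0$, and if $\lambda\ne0$ or $m>0$, then

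$$\Lambda(L)\ge\max\{(1-\theta)|\lambda|,\ c\,m^{4/3}\}>0 .$$

**Theorem 2.** Let $\epsilon\ne0$.

(a) For every small $\lambda\neq0$ there is a non-trivial pattern with $a\lesssim|\lambda|$ and $\Lambda(L)\le|\lambda|+O(\lambda^2)$.

(b) There is a family of non-trivial periodic patterns with $a\to0$, $\lambda\to0$ and $\Lambda(L)\lesssim m^{4/3}$.

The nonlinearity of (1), expanded about $u$, is a smooth map from $H^3$ to $L^2$. By the principle of linearised instability [17, Cor. 5.1.6], the patterns in Theorem 1 are therefore also nonlinearly unstable to perturbations in $H^3$.

### 4.1 From local growth to unstable spectrum

The first lemma is abstract. We write $S_X=(1-X)^{-1}$.

**Lemma 4.** Given $C_1\ge1$, there are $c_0>0$ and $p$ such that the following holds for $0<d\le c_0$. Let $H\le\frac14$ be self-adjoint, with $n\ge1$ eigenvalues in $[0,\infty)$. Let $K'$ be symmetric and $H$-bounded with relative bound zero, and put $M'=H+iK'$. Let $M$ be closed, with $1\notin\operatorname{spec}M$. Suppose that

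1. $\operatorname{tr}(H+d)_+\le C_1dn$;
2. $|\langle K'\phi,\phi\rangle|\le c_0\langle(|H|+d)\phi,\phi\rangle$;
3. $\|S_M-S_{M'}\|_{\rm tr}\le d^pn$.

Then $M$ has spectrum in $\operatorname{Re}z>-d$.

*Proof.* Suppose that it has none. Constants in this proof may depend on $C_1$. Put

$$P=2(H+d)_+,\qquad H_0=H-P=-d-|H+d|,\qquad M_0=H_0+iK'.$$

Then $\|P\|_{\rm tr}\lesssim dn$, $\operatorname{Re}M_0\le-d$ and $|H|+d\le2|H_0|$.

For $z\notin\operatorname{spec}Y$ define

$$F_{X/Y}(z)=\det\big[(1-(1-z)S_X)(1-(1-z)S_Y)^{-1}\big].$$

We use the standard properties of such determinants [13,16]. The function $F_{X/Y}$ is analytic, equals $1$ at $z=1$, and vanishes exactly on $\operatorname{spec}X$. It satisfies $F_{X/Y}F_{Y/Z}=F_{X/Z}$ and

$$\frac{F'_{X/Y}}{F_{X/Y}}=\operatorname{tr}\big[(z-X)^{-1}-(z-Y)^{-1}\big].$$

For $|z|\le3$,

$$\log|F_{X/Y}(z)|\lesssim\|S_X-S_Y\|_{\rm tr}\big(1+\|(z-Y)^{-1}\|\big). \tag{10}$$

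Let $U,U_0,U_1,U_2$ denote $\log|F|$ for the pairs $M/M_0$, $H/H_0$, $M/M'$, $M'/M_0$ respectively. Thus $U=U_1+U_2$ off the spectrum of $M'$. By our supposition $U$ is harmonic in $\operatorname{Re}z>-d$. By (10), $U\le Cn$ when $\operatorname{Re}z\ge-\frac34d$ and $|z|\le3$.

Let $C_2=4C_1$. Let $\mathcal C$ be the circle with centre $z_0=(C_2+i)d$ and radius $(C_2+\frac12)d$. We show that $U$ cannot have the mean value property on $\mathcal C$.

*The self-adjoint determinant.* If $h_j$ are the eigenvalues of $H$ above $-d$, then

$$U_0(z)=\sum_j\log\Big|\frac{z-h_j}{z+2d+h_j}\Big|+U_0(\infty),\qquad |U_0(\infty)|\lesssim dn.$$

The value at $z_0$ of the $j$th term, and its root-mean-square on $\mathcal C$, are $O((h_j+d)/d)$. By hypothesis 1, the corresponding quantities for $U_0$ are $O(n)$.

Hypothesis 1 also places at least $n/2$ eigenvalues in $[0,2C_1d]$. These are within $(C_2+\frac18)d$ of $z_0$. Jensen's formula gives

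$$\operatorname{mean}_{\mathcal C}U_0-U_0(z_0)\ge c_1n, \tag{11}$$

where $c_1>0$ depends only on $C_1$.

*Comparison away from the real axis.* For small $\tau>0$ let

$$\Gamma_\tau=\{|z|\le3:\ \operatorname{dist}(z,(-\infty,\tfrac14])\ge\tau(|z|+d)\}.$$

For $X=H$ or $H_0$ and $z\in\Gamma_{\tau/2}$, we have $\|(|X|+d)(z-X)^{-1}\|\le C_\tau$. If $c_0$ is small, hypothesis 2 and the Neumann series give

$$\|(z-X-iK')^{-1}-(z-X)^{-1}\|\le\frac{C_\tau c_0}{|z|+d}.$$

The logarithmic derivatives of $F_{M'/M_0}$ and $F_{H/H_0}$ are $\operatorname{tr}[(z-M')^{-1}P(z-M_0)^{-1}]$ and $\operatorname{tr}[(z-H)^{-1}P(z-H_0)^{-1}]$. Hence on $\Gamma_{\tau/2}$

$$|\nabla(U_2-U_0)|\le\frac{C_\tau c_0dn}{(|z|+d)^2}.$$

On the same set, (10) and hypothesis 3 give $U_1\le C_\tau d^{p-1}n$.

Take $z=z_0$ or $z\in\mathcal C\cap\Gamma_\tau$. Join $z$ to $z+1\pm i$, with the sign of $\operatorname{Im}z$, and then to $1$, by straight segments. Integration along this path gives $|U_2(z)-U_0(z)|\le C_\tau c_0n$.

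Each point $z'$ of the path is the centre of a disc of radius $c_\tau(|z'|+d)$ in $\Gamma_{\tau/2}\cap\{\operatorname{Re}z>-d\}$, where $U_1$ is harmonic. We have $U_1(1)=0$. Harnack's inequality along a chain of $O_\tau(\log(1/d))$ discs therefore gives $|U_1(z)|\le d^{p-C_\tau}n$. Choosing $p\ge C_\tau+1$, we obtain

$$|U-U_0|\le C_\tau c_0n\quad\text{at }z_0\text{ and on }\mathcal C\cap\Gamma_\tau. \tag{12}$$

*Conclusion.* For $c_0$ small, (12) gives $U(z_0)\ge-Cn$. Harnack's inequality on the concentric disc of radius $(C_2+\frac34)d$ then gives $|U|\le Cn$ on $\mathcal C$, with $C$ independent of $\tau$.

The arcs $\mathcal C\setminus\Gamma_\tau$ form a fraction $O(\tau)$ of the circle. By the Cauchy–Schwarz inequality they contribute $O(n\sqrt\tau)$ to the mean of $|U-U_0|$. Since $\operatorname{mean}_{\mathcal C}U=U(z_0)$, (11) and (12) imply

$$c_1\le C\sqrt\tau+C_\tau c_0 .$$

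This is false if we choose first $\tau$ and then $c_0$ small. ∎

To obtain finitely many eigenvalues, we damp the linearisation far from the origin.

**Lemma 5.** Suppose that $\Lambda(L)<t$. There is $w_0$, depending on $L$ and $t$, such that $\Lambda(L-W)<t$ for every cut-off $W$ of scale at least $w_0$.

*Proof.* Choose $T$ with $\|e^{TL}\|<e^{tT}$. The family $Y(r)=e^{-rW}e^{rL}$ satisfies

$$Y'=(L-W)Y+[e^{-rW},L]e^{rL}.$$

For $r\le T$ the commutator has order three and coefficients $O_T(1/w_0)$. Also $\|e^{rL}\|_{L^2\to H^3}\le C_Tr^{-3/4}$ and $\|e^{r(L-W)}\|\le e^r$. Duhamel's formula gives $\|e^{T(L-W)}\|\le\|e^{TL}\|+C_T/w_0$, which is less than $e^{tT}$ for large $w_0$. ∎

For $t>0$ define the *active set*

$$\mathcal B_t=\{x:\ B(x,t^{-3})\text{ is not }t\text{-quiet}\}.$$

It is open, and it shrinks as $t$ increases.

**Proposition 6.** Let $0<\theta\le\frac12$. Let $a$ and $\sigma>0$ be sufficiently small, depending on $\theta$, and let $|\lambda|\le2\sigma$. Suppose that $\operatorname{Re}L\le-\frac12D^2+\mathbf 1_Z$ for a measurable set $Z$. Suppose also that for all $w,\vartheta>0$ there is $\rho$ such that

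$$b:=|\mathcal B_\sigma\cap B_\rho|>0,\qquad|\mathcal B_\sigma\cap B_{\rho+w}|\le(1+\vartheta)b,\qquad|Z\cap B_{\rho+w}|\le\sigma^{-2}b. \tag{13}$$

Then $\Lambda(L)\ge(1-\theta)\sigma$.

*Proof.* Suppose that $\Lambda(L)<(1-\theta)\sigma$. Put $\eta=1/20$ and $\vartheta=\sigma^6\exp(-\sigma^{-\eta})$. Take $w\ge4\sigma^{-3}$ large enough for Lemma 5, and take $\rho$ from (13).

Let $W$ be a cut-off of scale $w$, equal to $0$ on $B_{\rho+w/4}$ and to $1$ outside $B_{\rho+w/2}$. Put

$$M=L-W,\qquad H=\operatorname{Re}L-W .$$

By Lemma 5, $\Lambda(M)<(1-\theta)\sigma$. We shall contradict this with Lemma 4.

*Counting eigenvalues.* Let $n(t)$ be the dimension of the spectral subspace of $H$ for $[t,\infty)$. We have $H\le-\frac12D^2+\mathbf 1_{Z\cap B_{\rho+w}}$. The Birman–Schwinger bound gives, for $0<t\le1$,

$$n(t)\le\frac{|Z\cap B_{\rho+w}|}{(2\pi)^2}\int\frac{dk}{t+\frac12(1-|k|^2)^2}\lesssim\frac b{\sigma^2t}.$$

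For $t\ge\sigma$, take a maximal $2t^{-3}$-separated subset of $\mathcal B_t\cap B_\rho$. The discs of radius $t^{-3}$ about its points are disjoint, and $W$ vanishes on them. Each carries a test function with Rayleigh quotient above $t$. Hence

$$n(t)\gtrsim t^6|\mathcal B_t\cap B_\rho|,\qquad t\ge\sigma. \tag{14}$$

In particular $n(\sigma)>0$ and $n(\sigma/2)\lesssim\sigma^{-9}n(\sigma)$.

*Choice of level.* Let $s$ maximise $n(t)\exp(-t^{-\eta})$ over $t\ge\sigma/2$. Put $n=n(s)$ and $d=s^{1+\eta}$, so that

$$n(t)\le n\exp(t^{-\eta}-s^{-\eta}),\qquad t\ge\sigma/2. \tag{15}$$

By (3), the top of the spectrum of $H$ is $O(a+|\lambda|)$, so $s$ is small. Between $(1-\theta/2)\sigma$ and $\sigma$ the weight $\exp(-t^{-\eta})$ grows by more than any power of $1/\sigma$. Therefore $s\ge(1-\theta/2)\sigma$, and

$$s-d\ge(1-\theta)\sigma. \tag{16}$$

The exponential in (15) is at most $e$ on $[s-d,s]$, at most $e^{-(t-s)/(50d)}$ on $[s,2s]$, and at most $d$ beyond $2s$. Hence

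$$\operatorname{tr}(H-s+d)_+=\int_{s-d}^1n(t)\,dt\le C_1dn$$

with an absolute constant $C_1$. This is hypothesis 1 of Lemma 4 for $H-s$.

Put $s_1=s^{1-\eta}$, so that $s_1\ge2\sigma$. Points that are active at this higher level are very rare. Indeed, (13), (14) and (15) give

$$|\mathcal B_{s_1}\cap B_{\rho+w}|\lesssim s_1^{-6}n(s_1)+\vartheta\sigma^{-6}n(\sigma)\lesssim s^{-6}\exp(-\tfrac12s^{-\eta})\,n. \tag{17}$$

*Splitting the skew part.* Let $\ell=s_1^{-3}$. Choose cut-offs of scale $\ell$ with $\chi_e^2+\chi_q^2+\chi_b^2=1$ such that:

- $\chi_e$ is supported where $W=1$;
- $\chi_q$ is supported within distance $\ell/4$ of the complement of $\mathcal B_{s_1}$;
- $\chi_b$ is supported in $B_{\rho+3w/4}$, at distance at least $\ell/8$ from that complement.

One may take $\sin\varphi_1$, $\cos\varphi_1\cos\varphi_2$ and $\cos\varphi_1\sin\varphi_2$, where the angles are mollified indicator functions multiplied by $\pi/2$. Define

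$$K'=K-\chi_bK\chi_b,\qquad M'=H+iK',\qquad G=|H-s|+d .$$

For each of the three cut-offs, $\|[H,\chi]\phi\|\lesssim\ell^{-1}(\|H\phi\|+\|\phi\|)$. Since $\ell d=s^{-9/5}$ is large, this gives $\|G\chi\phi\|\lesssim\|G\phi\|$. Interpolation with $\|\chi\phi\|\le\|\phi\|$ gives

$$\langle G\chi\phi,\chi\phi\rangle\lesssim\langle G\phi,\phi\rangle.$$

We now bound the three terms of

$$K'=\chi_qK\chi_q+\chi_eK\chi_e+\sum_\chi\chi[\chi,K].$$

For the first, Lemma 3 with $R=s_1^{-1/2}$ and the inequality $H\le\operatorname{Re}L$ give the form bound $Cs_1^{9/8}d^{-1}G=Cs^{3/160}G$.

For the second, (3) gives $-H\ge\frac12D^2+\frac12$ on functions supported where $W=1$. Since $|\langle K\phi,\phi\rangle|\lesssim a\|\phi\|_{H^2}^2$, the form bound is $CaG$.

The third has order two and coefficients $O(1/\ell)$, so its form bound is $C(\ell d)^{-1}G$. Thus hypothesis 2 holds.

Finally,

$$S_{M-s}-S_{M'-s}=iS_{M-s}\,\chi_bK\chi_b\,S_{M'-s}.$$

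These resolvents and their adjoints map $L^2$ boundedly into $H^4$. For a unit square $Q$, the operator $(1-\nabla^2)^{-2}\mathbf 1_Q$ is of trace class [16, Ch. 4]. The trace norm of the difference is therefore at most a constant times the number of unit grid squares that meet $\operatorname{supp}\chi_b$. All of these squares lie in $\mathcal B_{s_1}\cap B_{\rho+w}$. By (17), hypothesis 3 holds when $s$ is small.

Lemma 4 now gives $\Lambda(M)>s-d$. By (16), this is the required contradiction. ∎

### 4.2 Case I: $\lambda\ne0$

Let $0<\theta\le\frac12$, and put $\sigma=(1-\theta)|\lambda|$ and $R=|\lambda|^{-1/2}$. If $x\notin\mathcal B_\sigma$, then $B(x,R^6)$ is $\sigma$-quiet, and (7) holds for all centres in $B(x,R^6/2)$.

**Above onset.** Let $\lambda>0$, and suppose that $x\notin\mathcal B_\sigma$. Let $\omega$ be a cut-off of scale $R^2$, equal to $1$ on $B(x,R^2)$ and supported in $B(x,2R^2)$. Let $\phi$ be $\omega$ times a plane wave of unit wavenumber. Then $\|D\phi\|^2\lesssim R^{-4}\|\phi\|^2$. By (7),

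$$\Big|\int\omega^2u\Big|=\Big|\int\omega^2Du-\int u\nabla^2(\omega^2)\Big|\lesssim R^{-5/2}\|\phi\|^2 .$$

With (5) this gives $\operatorname{Re}\langle L\phi,\phi\rangle\ge(1-CR^{-1/4})\lambda\|\phi\|^2$, which contradicts quietness.

Hence $\mathcal B_\sigma=\mathbb R^2$. Proposition 6 applies with $Z=\mathbb R^2$ and $\rho$ large.

**Below onset.** Let $\lambda<0$, and put $y(x)=\|u\|^2_{R,B(x,R^2)}$. Then $y\lesssim R^4$ everywhere. If $B(x,4R^2)$ is $\sigma$-quiet, then (6), with the same $\omega$ and $\phi=\omega u$, gives

$$\|D\phi\|^2+\theta|\lambda|\,\|\phi\|^2\lesssim R^{-1/4}\|u\|^2_{R,B(x,3R^2)}.$$

For $|\lambda|$ small it follows that

$$y(x)\le\tfrac12\sup_{|x'-x|\le3R^2}y(x'). \tag{18}$$

If $\mathcal B_\sigma$ were empty, (18) would force $u\equiv0$. So $\mathcal B_\sigma$ has positive area.

If $x\notin\mathcal B_\sigma$, we may iterate (18) $\lfloor R^3\rfloor$ times to get $y(x)\lesssim2^{-R^3}R^4$. Interpolation with the $C^4$ bound gives $\|u\|_{C^2(B(x,2))}\le\lambda^2$. By (3), the operator inequality in Proposition 6 holds with $Z=\mathcal B_\sigma$.

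The function $|\mathcal B_\sigma\cap B_\rho|$ is eventually positive and is at most $\pi\rho^2$. It cannot grow by a fixed factor greater than one on every interval of length $w$. Hence (13) holds for some $\rho$.

For either sign of $\lambda$ we conclude that $\Lambda(L)\ge(1-\theta)^2|\lambda|$. Renaming $\theta$ gives the first bound in Theorem 1.

### 4.3 Case II: $m>0$

Put $\sigma=(m/2A)^{4/3}$ and $R=\sigma^{-1/2}$. If $|\lambda|>\sigma$, Case I gives $\Lambda(L)\ge\sigma/4$. We may therefore assume that $|\lambda|\le\sigma$.

For $x\notin\mathcal B_\sigma$, (7) shows that the mean of $u^2$ over $B(x,R)$ is at most $A^2R^{-3}=m^2/4$. For other $x$ it is at most $a^2\le1$. Average over $x\in B_\rho$, along a sequence $\rho\to\infty$ that realises $m$. For large $\rho$ in this sequence,

$$|\mathcal B_\sigma\cap B_\rho|\ge\tfrac14\pi\rho^2m^2\ge\pi\rho^2\sigma^{3/2}.$$

Thus (13) holds with $Z=\mathbb R^2$, and Proposition 6 gives $\Lambda(L)\ge\sigma/2$. This completes the proof of Theorem 1. ∎

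### 4.4 The least unstable planforms

We prove Theorem 2 using $\Lambda(L)\le\sup\operatorname{spec}\operatorname{Re}L$.

**Rolls.** Fix a small $\lambda>0$ and treat the wavenumber as the bifurcation parameter. Even periodic solutions bifurcate from a simple eigenvalue at each edge of the unstable band [19]. Choose one with $0<a\le\lambda^2$. Then (3) gives $\Lambda(L)\le\lambda+O(\lambda^2)$.

**Hexagons.** For $\lambda<0$, the transcritical branch [1,3] is

$$u=-\frac\lambda\epsilon\sum_qe^{iq\cdot x}+O(\lambda^2),$$

where $q$ runs over the six unit vectors of a hexagon. In a fixed thin annulus about the unit circle, a wavevector $k$ has at most two neighbours $k+q$. Hence

$$\epsilon\int u|\phi|^2\le(2|\lambda|+C\lambda^2)\|\phi\|^2+C|\lambda|\,\|D\phi\|\,\|\phi\|.$$

Since $Du=O(\lambda^2)$, the expansion in Lemma 1 gives

$$|\langle E_1\phi,\phi\rangle|\lesssim|\lambda|\,\|D\phi\|\,\|\phi\|_{H^2}+\lambda^2\|\phi\|_{H^2}^2.$$

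Absorbing the terms that contain $D\phi$, we find $\Lambda(L)\le\lambda+2|\lambda|+O(\lambda^2)$. This proves (a).

**Superlattice patterns with many modes.** Take a hexagonal lattice of wavevectors with small spacing $h$. Put $\lambda=-\nu h^2$, where $\nu$ is a small constant to be fixed. We seek

$$u=\nu h^2\sum_kz_ke^{ik\cdot x},$$

with $z$ real and invariant under rotation by $\pi/3$. Writing $\varpi(k)=(1-|k|^2)^2+\nu h^2|k|^2$, the steady equation becomes

$$z=\nu h^2\varpi^{-1}Q(z,z)+\nu^2h^4\varpi^{-1}T(z,z,z). \tag{19}$$

Here $Q$ and $T$ are the convolutions arising from the quadratic and cubic terms of (1).

Divide the annulus $\mathcal A=\{||k|-1|\le\frac1{10}\}$ into rings $\mathcal A_j$ on which $jh\le|k|-1<(j+1)h$. Define

$$\|z\|_*=\sum_j\max_{\mathcal A_j}|z_k|+\sum_{k\notin\mathcal A}(1+|k|)^4|z_k| .$$

Each ring contains $O(1/h)$ lattice points, so $\sum_k(1+|k|)^4|z_k|\lesssim h^{-1}\|z\|_*$. For any $k\in\mathcal A$, the rings $\mathcal A_j$ and $k-\mathcal A_{j'}$ cross transversally, so they share $O(1)$ lattice points. For arguments of unit norm it follows that

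$$\sup_{\mathcal A}|Q|\lesssim1,\qquad\sum|Q|\lesssim h^{-2},\qquad\sup_{\mathcal A}|T|\lesssim h^{-2},\qquad\sum|T|\lesssim h^{-3}.$$

Let $\mathcal K$ be the set of lattice points with $||k|-1|\le\nu^{1/4}h$. The sum $\sum_j\max_{\mathcal A_j}\varpi^{-1}$ is $O(\nu^{-1}h^{-2})$. It is $O(\nu^{-1/2}h^{-2})$ if $\mathcal K$ is omitted. Hence (19) has the form

$$z=\Phi(z)+O(\nu^{1/2}),\qquad\Phi(z)=\mathbf 1_{\mathcal K}\,\nu h^2\varpi^{-1}Q(z,z).$$

The quadratic map $\Phi$ is bounded, and the error estimate holds in $C^1$ on bounded sets, both uniformly in $h$ and $\nu$.

Suppose that $k$, $q$ and $k-q$ all lie in $\mathcal K$. Then $q$ is within $O(\nu^{1/4}h)$ of the rotation of $k$ by $\pm\pi/3$. That rotation is a lattice point, so for small $\nu$ it equals $q$. For $z$ supported in $\mathcal K$ we therefore have

$$\Phi(z)_k=g_kz_k^2,\qquad g_k=\frac{\nu h^2\big[(\beta-\delta)|k|^4+\gamma|k|^2\big]}{\varpi(k)} .$$

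On $\mathcal S=\{k:\ ||k|-1|\le\nu^{1/2}h\}$ the numbers $|g_k|$ are bounded above and below, because $\epsilon\ne0$. Put $z^*_k=1/g_k$ on $\mathcal S$ and $z_k^*=0$ elsewhere. Then $\Phi(z^*)=z^*$ and $\|z^*\|_*\lesssim1$.

The derivative $\Phi'(z^*)$ takes values in the sequences supported in $\mathcal K$. On these it is diagonal, with entries $0$ and $2$. Thus $1-\Phi'(z^*)$ has a uniformly bounded inverse. For small $\nu$, the contraction principle gives a solution of (19) with $\|z-z^*\|_*\lesssim\nu^{1/2}$. It satisfies $\|u\|_{C^4}\lesssim\nu h$ and is smooth by elliptic regularity.

To bound its growth rate, put $\varpi_0(k)=(1-|k|^2)^2+h^2$. The transversality count gives, for every $k\in\mathcal A$,

$$\sum_{q:\,k-q\in\mathcal A}\frac{\nu h^2|z_q|}{\varpi_0(k-q)}\lesssim\nu .$$

By Schur's test, the form of $V_2$ is $O(\nu(\|D\phi\|^2+h^2\|\phi\|^2))$ when $\hat\phi$ is supported in $\mathcal A$. The part of a general $\phi$ outside $\mathcal A$ has $H^2$ norm $O(\|D\phi\|)$. The remaining terms of $V_2$, and all of $V_3$, therefore obey the same bound, since $\|u\|_{C^4}\lesssim\nu h$. Fixing $\nu$ small, we obtain $\Lambda(L)\lesssim h^2$.

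The number of lattice points in a disc of radius near $1$ differs from its area divided by the cell area by $O(h^{-2/3})$ [18]. So, for small $h$, the set $\mathcal S$ has at least a constant times $h^{-1}$ points. By Parseval's identity, $m^2\gtrsim h^{-1}h^4=h^3$. Hence $\Lambda(L)\lesssim m^{4/3}$, which proves (b). ∎

### 4.5 The example of Marangoni convection

The values used in section 4 of [2] are $\kappa=1$, $\gamma=0$, $\beta=-\sqrt7/8$ and $\delta=-3\sqrt7/4$. They give $\epsilon=5\sqrt7/8$.

Depending on the box, the pattern found there to be stable may be squares, rhombs, super squares or anti-squares. For the lattice $(19,8)$, the choice between the last two depends on a coefficient of order $53$. Theorem 1 shows that all of these patterns are unstable on the plane near onset, whatever the sign of that coefficient.

More generally, there is a single $a_0>0$ such that, for $0<|\lambda|\le a_0$, any spectrally stable non-trivial pattern has $\sup|u|>a_0$. Stable steady convection therefore cannot emerge continuously from the conduction state. This is consistent with the stable hexagons discussed in [2], which lie beyond a saddle-node at finite amplitude.

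## 5. Conclusions

The lattice analysis of (1) indicated that a non-zero quadratic coefficient destabilises rolls and squares at onset. We have proved that it destabilises every small non-trivial steady pattern on either side of onset, with a threshold independent of the pattern. At onset itself, the same holds for every small pattern of positive mean square. Rolls and hexagons attain the bound $|\lambda|$ to leading order. Superpositions of many hexagonal triads attain the order $m^{4/3}$.

Three questions are left open. We have not treated patterns of zero mean square exactly at $\lambda=0$. We have not found the optimal dependence of $a_0$ on $\epsilon$ as $\epsilon\to0$. Finally, our argument does not cover time-dependent states.
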